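\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\te}{\mathrm{e}}
\newcommand*{\cA}{\mathcal A}
\newcommand*{\cD}{\mathcal D}
\newcommand*{\cE}{\mathcal E}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\cK}{\mathcal K}
\newcommand*{\cL}{\mathcal L}
\newcommand*{\cM}{\mathcal M}
\newcommand*{\cN}{\mathcal N}
\newcommand*{\cV}{\mathcal V}
\newcommand*{\bbE}{\mathbb E}
\newcommand*{\bbR}{\mathbb R}
\newcommand*{\EE}{\mathsf E}
\newcommand*{\PP}{\mathsf P}
\newcommand*{\QQ}{\mathsf Q}
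\newcommand*{\TT}[1]{\ensuremath{(\mathbf T_{#1})}}
\newcommand*{\CC}[1]{\ensuremath{(\mathbf C_{#1})}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Coupling and tracking of stochastic volatility martingales]{Coupling and tracking of stochastic volatility martingales: a characterisation of optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{generalised mirror and synchronous couplings, coupling time, tracking error, occupation measure, Feller process, enlargement of filtration}
\subjclass[2020]{60H05, 60G44, 60J25, 93E20}

\begin{abstract}
This paper determines all volatility processes for which the generalised mirror and synchronous couplings of Brownian motions extremise the coupling time and the tracking error of two stochastic integrals. Jacka and Mijatovi\'c proved that they do so for continuous-time Markov chains. For an arbitrary progressively measurable process and a fixed horizon, we prove that each of their four inequalities holds for all volatility functions if and only if the occupation measure of the process is independent of every Brownian motion of the filtration. A Feller process has this property at all horizons precisely when it has no Brownian component. We also give a necessary and sufficient condition for a single pair of volatility functions when the volatility is not perfectly correlated with the driving noise. In such models driven by Brownian motions, either coupling is optimal only if the associated integrated variance is deterministic.
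\end{abstract}

\maketitle

\section{Introduction}

Fix a filtered probability space $(\Omega,(\cF_t)_{t\geq0},\cF,\PP)$ satisfying the usual conditions. Write $\cV$ for the set of standard $(\cF_t)$-Brownian motions started at zero, and fix $B\in\cV$. As $V$ ranges over $\cV$, the processes $x+B$ and $y+V$ meet soonest under the mirror coupling $V=-B$, and they stay closest under the synchronous coupling $V=B$. Jacka and Mijatovi\'c~\cite{JM} asked for which volatility processes these facts survive when the Brownian motions are replaced by stochastic integrals. This paper answers their question.

\subsection{Problems}
Let $Z$ be a progressively measurable process with values in a measurable space $\bbE$. By a \emph{pair} we mean two measurable functions $\sigma_1,\sigma_2:\bbE\to\bbR$ for which the clocks
$$
A^{I}_t:=\int_0^t(|\sigma_1|-|\sigma_2|)^2(Z_s)\,\dd s,\qquad
A^{II}_t:=\int_0^t(|\sigma_1|+|\sigma_2|)^2(Z_s)\,\dd s
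$$
are a.s.\ finite. For $V\in\cV$, the difference of the integrals $X=x+\int\sigma_1(Z)\,\dd B$ and $Y(V)=y+\int\sigma_2(Z)\,\dd V$, and their coupling time, are
$$
R_t(V):=r+\int_0^t\sigma_1(Z_s)\,\dd B_s-\int_0^t\sigma_2(Z_s)\,\dd V_s,\qquad
\tau(V):=\inf\{t\geq0:R_t(V)=0\},
$$
where $r=x-y$. With $\sgn0:=1$, the \emph{generalised synchronous} and \emph{mirror} couplings of~\cite{JM} are
$$
V^I_t:=\int_0^t\sgn(\sigma_1\sigma_2)(Z_s)\,\dd B_s\qquad\text{and}\qquad V^{II}:=-V^I.
$$
The symbol $*$ will stand for $I$ or $II$. Given a pair and a horizon $T>0$, consider the statements
\begin{align*}
&\TT{I}&\EE[\phi(R_T(V^I))]&\leq\EE[\phi(R_T(V))],\\
&\TT{II}&\EE[\phi(R_T(V))]&\leq\EE[\phi(R_T(V^{II}))],\\
&\CC{I}&\PP[\tau(V)>T]&\leq\PP[\tau(V^I)>T],\\
&\CC{II}&\PP[\tau(V^{II})>T]&\leq\PP[\tau(V)>T].
\end{align*}
Each asserts its inequality for all $V\in\cV$, all $r\in\bbR$ and, in the first two cases, all convex $\phi:\bbR\to\bbR$. The tracking statements \TT{*} are considered only for pairs with
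\begin{equation}\label{eq:H1}
\EE\big[(A_T^{II})^{1/2}\big]<\infty .
\end{equation}
Then $R(V)$ is a martingale on $[0,T]$ and the expectations exist in $(-\infty,\infty]$.

It is proved in~\cite[Thms~1.1 and~1.2]{JM} that the four statements hold when $Z$ is an irreducible $(\cF_t)$-Markov chain on a discrete space, under moment conditions on the chain and for $\phi$ of polynomial growth. The same paper formulates the conjecture that they hold for every $(\cF_t)$-Feller process, and refutes it by examples. The problem is to find the processes $Z$ for which they do hold.

\subsection{Results}
Call a $\sigma$-field, or a random object generating it, \emph{Brownian-free} if it is independent of each $V\in\cV$.

\subsubsection{Optimality is decided by the occupation measure}
The occupation measure $L_T$ of $Z$ is the family of random variables
$$
L_T(g):=\int_0^Tg(Z_s)\,\dd s,\qquad g:\bbE\to\bbR\text{ bounded and measurable.}
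$$
A \emph{test pair} is a pair in which $\sigma_1$ is a positive constant and $1/2\leq\sigma_2\leq2$.

\begin{theorem}\label{thm:main}
For any progressively measurable $Z$ and any $T>0$, the following are equivalent.
\begin{enumerate}[(a)]
\item $L_T$ is Brownian-free.
\item \TT{I}, \TT{II}, \CC{I} and \CC{II} hold for every pair.
\item At least one of the four statements holds for all test pairs.
\end{enumerate}
In this case, with $G$ a standard normal variable independent of $Z$, the extremal values are
\begin{equation}\label{eq:values}
\EE[\phi(R_T(V^*))]=\EE\big[\phi\big(r+G\sqrt{A_T^*}\big)\big],\qquad
\PP[\tau(V^*)>T]=\PP\big[|G|\sqrt{A^*_T}<|r|\big].
\end{equation}
\end{theorem}

\subsubsection{The conjecture holds exactly for Feller processes with no Brownian component}
Let $[J]^c$ denote the continuous part of the quadratic variation of a real semimartingale $J$. We say that $J$ has \emph{no Brownian component} if $\dd[J]^c_t$ is a.s.\ singular with respect to $\dd t$.

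\begin{theorem}\label{thm:markov}
Let $Z$ be a right-continuous $(\cF_t)$-Markov process in a metric space. Then the conditions of Theorem~\ref{thm:main} hold for all $T>0$ if and only if $Z$ is Brownian-free.

If $Z$ is a c\`adl\`ag $(\cF_t)$-Feller process and $\cD$ is a core for its generator, this happens if and only if $f(Z)$ has no Brownian component for every $f\in\cD$. If in addition $Z$ is a semimartingale in $\bbE\subset\bbR^d$ and $\cD$ consists of restrictions of functions in $C^2(\bbR^d)$, it happens if and only if the coordinates of $Z$ have no Brownian component.
\end{theorem}

For a jump-diffusion with such a core, the condition says that the diffusion matrix vanishes at $Z_t$ for $\dd t\otimes\PP$-a.e.\ $(t,\omega)$. The drift and the jumps play no role.

\subsubsection{A single pair of volatility functions}
The converse in Theorem~\ref{thm:main} varies the pair. A converse for one given pair holds once $B$ contains some noise that does not drive $Z$. We express this as follows.

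\smallskip
\noindent\textbf{Assumption (H).} There is a subfiltration $(\cH_t)$, satisfying the usual conditions, whose martingales are $(\cF_t)$-martingales and for which $Z$ is progressively measurable. Moreover
$$
B_t=U_t+\int_0^t\kappa_s\,\dd B'_s,
$$
where $U$ is a continuous $(\cH_t)$-martingale, $\kappa$ is $(\cH_t)$-progressively measurable with values in $(0,1]$, and $B'\in\cV$ is independent of $\cH_\infty$.
\smallskip

Assumption (H) holds, with $U=0$, for every right-continuous $(\cF_t)$-Markov process independent of $B$. It also holds if $Z$ is a progressive functional of some $W\in\cV$ with $[B,W]_t=\varrho t$ and $|\varrho|<1$. This covers the Heston model and its non-Markovian relatives of that form.

\begin{theorem}\label{thm:pair}
Assume \textup{(H)}. Fix $T>0$ and a pair with $\EE[A_T^{II}]<\infty$ and $\sigma_2(Z_t)\neq0$ $\dd t\otimes\PP$-a.e. Then, for each $*\in\{I,II\}$,
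$$
\TT{*}\iff\CC{*}\iff A_T^*\text{ is Brownian-free.}
$$
If $(\cH_t)$ is generated by a finite-dimensional Brownian motion, these conditions hold if and only if $A_T^*$ is a.s.\ constant.
\end{theorem}

\begin{remarks}
\begin{enumerate}[(i)]
\item An $(\cF_t)$-Markov chain is Brownian-free by~\cite[Lemma~2.3]{JM}. So Theorem~\ref{thm:main} contains the two main theorems of~\cite{JM}, with their moment conditions reduced to~\eqref{eq:H1} for tracking and removed for coupling. By Theorem~\ref{thm:markov} it also covers every progressive functional of an $(\cF_t)$-L\'evy process without Gaussian part. To our knowledge no characterisation, and no general converse, was known before.

\item In~\cite[Sec.~5.3]{JM} the tracking inequalities are shown to fail for one diffusion independent of $B$. By Theorem~\ref{thm:pair} this failure is the rule, and it extends to the coupling time. Remark~(v) in~\cite[Sec.~1.2]{JM} predicts optimality within a class of Brownian motions that are all independent of $Z$. Corollary~\ref{cor:restricted} confirms this.

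\item The implication (a)$\Rightarrow$(b) is the easy one. It rests on the time-change argument that~\cite[Sec.~4.3]{JM}, crediting D.~Hobson, uses for deterministic volatility. We apply it after revealing $A_T^*$ at time zero. Most of the work lies in the converses for the coupling time.

\item Our converses are related to the theory of Ocone martingales. Ocone~\cite{Ocone} showed that a continuous local martingale whose law is invariant under predictable changes of sign is conditionally Gaussian. Vostrikova and Yor~\cite{VY} characterised this class through Girsanov transformations. Tehranchi~\cite{Tehranchi} derived Gaussian mixtures from conditional symmetry. We borrow sign changes, changes of measure and conditional characteristic functions from this circle of ideas. Our hypothesis, however, is only an inequality, for the terminal value or the maximum at one horizon.

\item A different problem arises when each process solves its own SDE, so that the volatility of $Y(V)$ depends on $V$. See~\cite{BJ,BKR} for optimality of the synchronous coupling in that setting, and~\cite{JMS} for the coupling time of geometric Brownian motions.

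\item We do not characterise optimality for a single pair when (H) fails. Section~\ref{subsec:perfect} shows that Theorem~\ref{thm:pair} is false without (H).
\end{enumerate}
\end{remarks}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the tools common to both problems. Sections~\ref{sec:tracking} and~\ref{sec:coupling} treat tracking and coupling, and together prove Theorem~\ref{thm:main}. Theorems~\ref{thm:markov} and~\ref{thm:pair} are proved in Sections~\ref{sec:markov} and~\ref{sec:pair}. Section~\ref{sec:counter} gives three counterexamples to natural variants of the results. The appendix proves a standard lemma.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brownian-free $\sigma$-fields}
For $V\in\cV$ let $\cN(V)$ be the closed subspace of those $\xi\in L^2(\PP)$ for which
\begin{equation}\label{eq:N}
\EE[\xi I_F(V_t-V_s)]=0\qquad\text{for all }s<t,\ F\in\cF_s.
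\end{equation}
Let $m^\xi$ be the c\`adl\`ag martingale $\EE[\xi|\cF_t]$. The left side of~\eqref{eq:N} equals $\EE[I_F([m^\xi,V]_t-[m^\xi,V]_s)]$, and a continuous martingale of finite variation is constant. Hence
\begin{equation}\label{eq:bracket}
\xi\in\cN(V)\iff[m^\xi,V]=0.
\end{equation}
We say that a $\sigma$-field $\cA\subset\cF$ \emph{preserves} $V$ if $L^2(\cA)\subset\cN(V)$. Equivalently, $V$ is a martingale, and hence by L\'evy's theorem a Brownian motion, in the usual augmentation of $(\cF_t\vee\cA)_{t\geq0}$.

\begin{lemma}\label{lem:free}
The following are equivalent: \textup{(a)} $\cA$ is Brownian-free; \textup{(b)} $\EE[V_u|\cA]=0$ for all $V\in\cV$ and $u\geq0$; \textup{(c)} $\cA$ preserves every $V\in\cV$. If $\cA\subset\cF_T$, it suffices to take $u=T$ in \textup{(b)}.
\end{lemma}

\begin{proof}
Clearly (c)$\Rightarrow$(a)$\Rightarrow$(b). For $s<t\leq u$ and $F\in\cF_s$, the process $V':=\int(1-2I_FI_{(s,t]})\,\dd V$ lies in $\cV$, and $V_u-V'_u=2I_F(V_t-V_s)$. So (b) gives~\eqref{eq:N} for $\xi\in L^2(\cA)$ and $t\leq u$. If $\cA\subset\cF_T$, then~\eqref{eq:N} is automatic for $s\geq T$.
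\end{proof}

The next lemma is proved in the appendix. In it $J^c$ is the continuous local martingale part of~$J$.

\begin{lemma}\label{lem:component}
Let $J$ be a real semimartingale.
\begin{enumerate}[(a)]
\item If $J$ is independent of $V\in\cV$, then $[J,V]=0$.
\item Let $a_t:=\limsup_nn([J]^c_t-[J]^c_{(t-1/n)^+})$ where this is finite, and $a_t:=0$ elsewhere. Then $a_t\,\dd t$ is the absolutely continuous part of $\dd[J]^c_t$. The continuous martingale $\hat J:=\int I_{\{a>0\}}a^{-1/2}\,\dd J^c$ satisfies $\dd[\hat J]_t=I_{\{a_t>0\}}\dd t$ and $\dd[J,\hat J]_t=\sqrt{a_t}\,\dd t$.
\item $[J,V]=0$ for all $V\in\cV$ if and only if $J$ has no Brownian component.
\end{enumerate}
\end{lemma}

\subsection{The time change}\label{subsec:DDS}
We use the Dambis--Dubins--Schwarz (DDS) theorem in the following form~\cite[Thm~V.1.7]{RY}. On an extension of the space, a continuous local martingale $M$ with $M_0=0$ equals $\beta_{[M]}$. Here $\beta$ is a Brownian motion in a filtration $(\cG_u)$ such that $\cG_0$ contains the original initial $\sigma$-field and each $[M]_t$ is a stopping time.

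Suppose that $\sigma(A_T^*)$ preserves both $B$ and a given $V\in\cV$. Then $R(V)$ is a continuous local martingale in the filtration enlarged by $A_T^*$. Applying DDS there, together with $|\dd[B,V]_t|\leq\dd t$, gives
\begin{equation}\label{eq:DDS}
R_t(V)=r+\beta_{[R(V)]_t},\qquad A_T^I\leq\alpha:=[R(V)]_T\leq A_T^{II}.
\end{equation}
Both $\alpha$ and $A_T^*$ are $(\cG_u)$-stopping times, and $A_T^*$ is independent of $\beta$. The same applies to $V=V^*$, which is an integral with respect to $B$; in that case $\alpha=A_T^*$.

\subsection{Volatilities close to one}\label{subsec:near}
Fix a bounded measurable $g:\bbE\to\bbR$, and put $\gamma:=\sup|g|$ and $\Gamma_t:=L_t(g)$. For $\lambda>\sqrt{3\gamma}$, the function
$$
\sigma^{(\lambda)}:=(1+2g/\lambda^2)^{1/2}
$$
takes values in $[1/2,2]$. For $V\in\cV$ let
$$
M_t(V):=\int_0^t\sigma^{(\lambda)}(Z_s)\,\dd V_s,\qquad S_t(V):=\max_{s\leq t}M_s(V).
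$$
Note that $\lambda^2[M(V)]_t/2=\lambda^2t/2+\Gamma_t$ for every $V$. For a test pair $(\epsilon,\sigma^{(\lambda)})$ we have
\begin{equation}\label{eq:test}
V^I=B,\qquad V^{II}=-B,\qquad R(V)=r+\epsilon B-M(V).
\end{equation}
Let $\QQ^V$ be the probability measure whose density with respect to $\PP$ is the stochastic exponential $\cE(\lambda M(V))_T$, and define
\begin{equation}\label{eq:Psi}
\Psi_\lambda(V):=\te^{-\lambda^2T/2}\,\EE\big[\te^{\lambda M_T(V)}\big]=\EE_{\QQ^V}\big[\te^{\Gamma_T}\big]\leq\te^{\gamma T}.
\end{equation}

For $n\geq1$ put $t_k:=kT/n$. Given $W\in\cV$ and $e\in\{-1,1\}^n$, define $W^e\in\cV$ by $\dd W^e=e_k\,\dd W$ on $(t_{k-1},t_k]$ and $\dd W^e=\dd W$ after $T$. For $c\in[-1,1]$ let $\pi_c(e):=\prod_{k=1}^n\frac{1+ce_k}{2}$, a probability on $\{-1,1\}^n$. The following is a version of the chattering principle of control theory.

\begin{lemma}\label{lem:average}
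For fixed $\lambda$, $W$ and $c$, we have $\sum_e\pi_c(e)\,\cE(\lambda M(W^e))_T\to\cE(c\lambda M(W))_T$ in $L^1(\PP)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $\delta_k:=\lambda(M_{t_k}(W)-M_{t_{k-1}}(W))$ and $q:=\lambda^2[M(W)]_T$. The sum equals
$\te^{-q/2}\prod_k(\cosh\delta_k+c\sinh\delta_k)$. As $u\to0$,
$$
\log(\cosh u+c\sinh u)=cu+(1-c^2)u^2/2+O(|u|^3).
$$
Since $\max_k|\delta_k|\to0$ and $\sum_k\delta_k^2\to q$ in probability, the claimed limit holds in probability. All the variables, including the limit, are non-negative with mean one. Hence it holds in $L^1$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Suppose that, for every bounded measurable $g$,
\begin{equation}\label{eq:criterion}
\limsup_{\lambda\to\infty}\sup_{V\in\cV}\Psi_\lambda(V)\leq\EE[\te^{\Gamma_T}]
\qquad\text{or}\qquad
\liminf_{\lambda\to\infty}\inf_{V\in\cV}\Psi_\lambda(V)\geq\EE[\te^{\Gamma_T}].
\end{equation}
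Then $L_T$ is Brownian-free.
\end{lemma}

\begin{proof}
Fix $W\in\cV$ and $\theta\in\bbR$. For large $\lambda$, Lemma~\ref{lem:average} with $c=\theta/\lambda$ gives
$$
\inf_V\Psi_\lambda(V)\leq\EE\big[\cE(\theta M(W))_T\,\te^{\Gamma_T}\big]\leq\sup_V\Psi_\lambda(V).
$$
As $\lambda\to\infty$, $\cE(\theta M(W))_T$ tends to $\cE(\theta W)_T$ in probability, and so in $L^1$ as above. By~\eqref{eq:criterion}, the smooth function $\theta\mapsto\EE[\exp(\theta W_T-\theta^2T/2+\Gamma_T)]$ therefore has an extremum at zero. Differentiation yields $\EE[W_T\te^{L_T(g)}]=0$.

The bounded variables $\te^{L_T(g)}$ form a multiplicative class that contains $1$ and generates $\sigma(L_T)$. By the monotone class theorem $\EE[W_T|L_T]=0$, and Lemma~\ref{lem:free} applies.
\end{proof}

\section{Tracking}\label{sec:tracking}

\begin{theorem}\label{thm:tracking}
Fix $T>0$ and $*\in\{I,II\}$.
\begin{enumerate}[(a)]
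\item Let a pair satisfy~\eqref{eq:H1}, and let $\sigma(A_T^*)$ preserve $B$ and $V\in\cV$. Then the inequality in \TT{*} holds for this $V$, and so does the first formula in~\eqref{eq:values}.
\item If the inequality in \TT{*} holds with $\phi(u)=|u|$ for all test pairs, all $r$ and all $V$, then $L_T$ is Brownian-free.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Use~\eqref{eq:DDS}. Let $(\alpha_1,\alpha_2)$ be $(A_T^I,\alpha)$ if $*=I$ and $(\alpha,A_T^{II})$ if $*=II$. Then $\alpha_1\leq\alpha_2$ are stopping times and $\EE[\sqrt{\alpha_2}]<\infty$. By the Burkholder--Davis--Gundy inequality, $\beta$ stopped at $\alpha_2$ is uniformly integrable. Optional sampling and Jensen's inequality give
$$
\EE[\phi(r+\beta_{\alpha_1})]\leq\EE[\phi(r+\beta_{\alpha_2})].
$$
Now $r+\beta_\alpha=R_T(V)$, while $r+\beta_{A_T^*}$ has the law of $r+G\sqrt{A_T^*}$. By~\eqref{eq:DDS} for $V^*$, this is also the law of $R_T(V^*)$.

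(b) We use the notation of Section~\ref{subsec:near}. Replace $V$ by $-V$ in~\eqref{eq:test} and let $\epsilon\downarrow0$. We find that, for each $V\in\cV$, the continuous function
$$
r\mapsto\EE|r+M_T(V)|-\EE|r+M_T(-V^*)|
$$
does not change sign. For centred $\xi\in L^2$, Tonelli's theorem gives
$$
\int_\bbR\big(\EE|r+\xi|-|r|\big)\,\dd r=\EE\int_\bbR\big(|r+\xi|-|r|-\xi\sgn r\big)\,\dd r=\EE[\xi^2].
$$
As $\EE[M_T(V)^2]$ does not depend on $V$, the function has integral zero. It therefore vanishes identically, and so the law of $M_T(V)$ does not depend on $V$. Hence $\Psi_\lambda$ is constant on $\cV$. By Lemma~\ref{lem:average} with $c=0$, the constant is $\EE[\te^{\Gamma_T}]$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\section{Coupling}\label{sec:coupling}

\begin{theorem}\label{thm:coupling}
Fix $T>0$ and $*\in\{I,II\}$.
\begin{enumerate}[(a)]
\item Let $\sigma(A_T^*)$ preserve $B$ and $V\in\cV$. Then the inequality in \CC{*} holds for this $V$, and so does the second formula in~\eqref{eq:values}.
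\item If \CC{*} holds for all test pairs, then $L_T$ is Brownian-free.
\end{enumerate}
\end{theorem}

For (a), note that in~\eqref{eq:DDS} we have $\tau(V)>T$ exactly when $\beta$ avoids $-r$ on $[0,\alpha]$. By independence and the reflection principle, $\beta$ avoids $-r$ on $[0,A_T^*]$ with probability $\PP[|G|\sqrt{A_T^*}<|r|]$. Taking $V=V^*$ gives the formula, and $A_T^I\leq\alpha\leq A_T^{II}$ gives the inequality.

For the rest of the section we assume the hypothesis of (b) and use the notation of Section~\ref{subsec:near}. Let $b>0$. By~\eqref{eq:test},
\begin{align*}
\{\tau(-V)\leq T\}&=\Big\{\max_{t\leq T}(M_t(V)+\epsilon B_t)\geq b\Big\}&&\text{if }r=-b,\\
\{\tau(V)\leq T\}&=\Big\{\max_{t\leq T}(M_t(V)-\epsilon B_t)\geq b\Big\}&&\text{if }r=b.
\end{align*}
The usual stochastic order $\preceq$ is preserved by weak limits. Letting $\epsilon\downarrow0$, we obtain, for all $V\in\cV$ and for \emph{both} signs,
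\begin{equation}\label{eq:order}
S_T(V)\preceq S_T(\pm B)\quad\text{if }*=II,\qquad\qquad S_T(V)\succeq S_T(\pm B)\quad\text{if }*=I.
\end{equation}

The second-moment identity used in Section~\ref{sec:tracking} is not available for the maximum. Instead we show that the far tail of $S_T(V)$ determines $\Psi_\lambda(V)$ for large $\lambda$. We then use the optimality of both $B$ and $-B$ to switch between them without changing this tail.

\subsection{The tail of the maximum}
For $h\in(0,T)$ put
$$
\Phi_{\lambda,h}(V):=\te^{-\lambda^2T/2}\,\EE\Big[\big(\te^{\lambda S_T(V)}-\te^{\lambda^2h}\big)^+\Big]
=\te^{-\lambda^2T/2}\int_{\lambda h}^\infty\lambda\te^{\lambda b}\,\PP[S_T(V)>b]\,\dd b.
$$

\begin{lemma}\label{lem:tail}
For each $h\in(0,T)$, the quantity $\delta_{\lambda,h}:=\sup_{V\in\cV}|\Phi_{\lambda,h}(V)-2\Psi_\lambda(V)|$ tends to zero as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
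We drop $V$ from the notation; all error terms are uniform in $V$ and $\omega$. For a Brownian motion $\beta$ and $\mu>0$,
\begin{equation}\label{eq:max}
\EE\exp\Big(\mu\max_{u\leq v}\beta_u\Big)=2\,\PP[G\leq\mu\sqrt v]\,\te^{\mu^2v/2}.
\end{equation}
The density of $[M]$ lies between $1-2\gamma/\lambda^2$ and $1+2\gamma/\lambda^2$. By DDS,
\begin{equation}\label{eq:upper}
\EE[\te^{p\lambda S_t}]\leq2\te^{\gamma T+p^2\lambda^2t/2}\qquad\text{for }0<p\leq1,\ t\leq T.
\end{equation}

Take $t:=T-1/\lambda$ and $\bar S:=\max_{t\leq s\leq T}(M_s-M_t)$. Apply DDS to $M_{t+\cdot}-M_t$. It places $\bar S$ between the maxima of a Brownian motion independent of $\cF_t$ up to the times $v_\pm:=\lambda^{-1}(1\pm2\gamma/\lambda^2)$. Since $\lambda\sqrt{v_-}\to\infty$, formula~\eqref{eq:max} gives
$$
\EE[\te^{\lambda\bar S}|\cF_t]=(2+o(1))\,\te^{\lambda^2(T-t)/2}.
$$
Also $\te^{-\lambda^2t/2}\EE[\te^{\lambda M_t}]=\EE_{\QQ^V}[\te^{\Gamma_t}]=\Psi_\lambda+o(1)$, because $|\Gamma_T-\Gamma_t|\leq\gamma/\lambda$. Finally,
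$$
0\leq\te^{\lambda S_T}-\te^{\lambda M_t}\te^{\lambda\bar S}\leq\te^{\lambda S_t},
$$
and $\te^{-\lambda^2T/2}\EE[\te^{\lambda S_t}]\leq2\te^{\gamma T-\lambda/2}$ by~\eqref{eq:upper}. Together these estimates give
$$
\te^{-\lambda^2T/2}\,\EE[\te^{\lambda S_T}]=2\Psi_\lambda+o(1).
$$
With $p:=h/T$, the left side exceeds $\Phi_{\lambda,h}$ by
$$
\te^{-\lambda^2T/2}\,\EE\big[\te^{\lambda S_T}\wedge\te^{\lambda^2h}\big]
\leq\te^{-\lambda^2T/2+(1-p)\lambda^2h}\,\EE[\te^{p\lambda S_T}]
\leq2\te^{\gamma T-\lambda^2(T-h)^2/(2T)},
$$
which tends to zero.
\end{proof}

\subsection{Switching between $B$ and $-B$}
Put $K_t:=2\max_{s\leq t}|M_s(B)|$.

\begin{lemma}\label{lem:switch}
Fix $\lambda$, $b_0>0$, $n$ and $e\in\{-1,1\}^n$. There is $\tilde B^e\in\cV$ such that
\begin{enumerate}[(a)]
\item $\PP[S_T(\tilde B^e)>b]=\PP[S_T(B)>b]$ for all $b\geq b_0$;
\item for each $t\leq T$, the paths of $\tilde B^e$ and $B^e$ agree on $[0,t]$ on the event $\{S_t(B^e)+K_t\leq b_0\}$.
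\end{enumerate}
\end{lemma}

\begin{proof}
For $t\leq T$, use regular conditional distributions to define
$$
u_t^\pm(a):=\PP\Big[\max_{t\leq s\leq T}\pm(M_s(B)-M_t(B))>a\,\Big|\,\cF_t\Big],
$$
so that $u^\pm_t$ is right-continuous in $a$. We claim that almost surely
\begin{equation}\label{eq:symmetry}
u_t^+(a)=u_t^-(a)\qquad\text{for all }a\geq K_t.
\end{equation}
Suppose $*=II$; for $*=I$ the inequalities between $u^+_t$ and $u^-_t$ are reversed. Let $b$ be rational, and let $F\in\cF_t$ be contained in $\{S_t(B)\leq b\}$. Obtain $V$ from $B$ by reversing its increments after time $t$ on $F$. By~\eqref{eq:order},
$$
0\geq\PP[S_T(V)>b]-\PP[S_T(B)>b]=\EE\big[I_F\,(u_t^--u_t^+)(b-M_t(B))\big].
$$
So a.s.\ $(u_t^--u_t^+)(b-M_t(B))\leq0$ for all rational $b\geq S_t(B)$. Since $S_t(B)-M_t(B)\leq K_t$, right-continuity gives $u_t^-\leq u_t^+$ on $[K_t,\infty)$. The same argument with $-B$ in place of $B$ gives the opposite inequality. This proves~\eqref{eq:symmetry}.

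Let $\nu$ be the first $k$ with $S_{t_k}(B^e)+K_{t_k}>b_0$, or $\nu:=n$ if there is none. Put $e_0:=1$. For $0\leq k\leq n$, define $V^k$ by
$$
\dd V^k=e_{j\wedge k\wedge\nu}\,\dd B\quad\text{on }(t_{j-1},t_j],\qquad j=1,\dots,n,
$$
and $\dd V^k=\dd B$ after $T$. As $j\wedge\nu$ is $\cF_{t_{j-1}}$-measurable, $V^k\in\cV$. Also $V^0=B$.

Let $k<n$ and $b\geq b_0$. On $\{\nu\leq k\}$ the processes $V^k$ and $V^{k+1}$ coincide. On $\{\nu>k\}\in\cF_{t_k}$ both equal $B^e$ up to $t_k$. From then until $T$ they use the constant signs $e_k$ and $e_{k+1}$ respectively. On this event $S_{t_k}(B^e)\leq b$ and $b-M_{t_k}(B^e)\geq K_{t_k}$. So for either process the conditional probability of $\{S_T>b\}$ given $\cF_{t_k}$ is one of the numbers $u_{t_k}^\pm(b-M_{t_k}(B^e))$, and these are equal by~\eqref{eq:symmetry}.

Hence $\PP[S_T(V^k)>b]$ does not depend on $k$, and $\tilde B^e:=V^n$ satisfies (a). It agrees with $B^e$ up to $t_\nu$, and $t_\nu\geq t$ on the event in (b).
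\end{proof}

\begin{lemma}\label{lem:limit}
$\Psi_\lambda(B)\to\EE[\te^{\Gamma_T}]$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,T/3)$ and put $t:=T-3\eta$, $h:=T-\eta$ and $b_0:=\lambda h$. By Lemma~\ref{lem:switch}(a), $\Phi_{\lambda,h}(\tilde B^e)=\Phi_{\lambda,h}(B)$. Hence
$$
|\Psi_\lambda(\tilde B^e)-\Psi_\lambda(B)|\leq\delta_{\lambda,h}\qquad\text{for all }n\text{ and }e.
$$
Let $\Lambda_e:=\{S_t(B^e)+K_t\leq b_0\}$. By Lemma~\ref{lem:switch}(b), $\QQ^{\tilde B^e}$ and $\QQ^{B^e}$ agree on the $\cF_t$-measurable subsets of $\Lambda_e$. In particular they give the same mass to $\Lambda_e^c$. Since $|\te^{\Gamma_T}-\te^{\Gamma_t}|\leq3\gamma\eta\te^{\gamma T}$, formula~\eqref{eq:Psi} yields
\begin{equation}\label{eq:compare}
|\Psi_\lambda(B^e)-\Psi_\lambda(B)|\leq\delta_{\lambda,h}+\te^{\gamma T}\big(6\gamma\eta+\QQ^{B^e}[\Lambda_e^c]\big).
\end{equation}

We have $\Lambda_e^c\subset\{S_t(B^e)>\lambda(t+\eta)\}\cup\{K_t>\lambda\eta\}$. By Girsanov's theorem, $M(B^e)-\lambda[M(B^e)]$ is a $\QQ^{B^e}$-martingale on $[0,T]$, with quadratic variation at most $4T$. For $\lambda^2\geq4\gamma T/\eta$ we have $\lambda[M(B^e)]_t\leq\lambda(t+\eta/2)$. Doob's inequality then gives
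$$
\QQ^{B^e}[\Lambda_e^c]\leq\frac{16T}{\lambda^2\eta^2}+\QQ^{B^e}[K_t>\lambda\eta].
$$

Keep $\lambda$ fixed, average~\eqref{eq:compare} over $e$ with the weights $\pi_0(e)$, and let $n\to\infty$. By Lemma~\ref{lem:average}, $\sum_e\pi_0(e)\QQ^{B^e}\to\PP$ in total variation. The event $\{K_t>\lambda\eta\}$ depends on neither $e$ nor $n$, and its $\PP$-probability is at most $16T/(\lambda\eta)^2$. Therefore
$$
\big|\EE[\te^{\Gamma_T}]-\Psi_\lambda(B)\big|\leq\delta_{\lambda,h}+\te^{\gamma T}\Big(6\gamma\eta+\frac{32T}{\lambda^2\eta^2}\Big).
$$
Let $\lambda\to\infty$, using Lemma~\ref{lem:tail}, and then let $\eta\downarrow0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:coupling}(b) and~\ref{thm:main}}
Fix any $h\in(0,T)$. If $*=II$, then~\eqref{eq:order} gives $\Phi_{\lambda,h}(V)\leq\Phi_{\lambda,h}(B)$, and so $\Psi_\lambda(V)\leq\Psi_\lambda(B)+\delta_{\lambda,h}$ for all $V$. If $*=I$, it gives $\Psi_\lambda(V)\geq\Psi_\lambda(B)-\delta_{\lambda,h}$. In both cases Lemmas~\ref{lem:tail} and~\ref{lem:limit} imply~\eqref{eq:criterion}. Theorem~\ref{thm:coupling}(b) follows from Lemma~\ref{lem:criterion}.

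We turn to Theorem~\ref{thm:main}. The variables $A_T^I$ and $A_T^{II}$ are $\sigma(L_T)$-measurable. So (a) implies (b) and~\eqref{eq:values}, by Lemma~\ref{lem:free} and parts (a) of Theorems~\ref{thm:tracking} and~\ref{thm:coupling}. Trivially (b) implies (c). Parts (b) of the same theorems show that (c) implies (a).\qed

\section{Markov volatility}\label{sec:markov}

The arguments here extend the covariation argument of~\cite[Lemma~2.3]{JM}.

\subsection{Proof of Theorem~\ref{thm:markov}}
We first show that a Markov process $Z$ is Brownian-free as soon as
\begin{equation}\label{eq:marginal}
g(Z_u)\in\cN(V)\qquad\text{for all }V\in\cV,\ u\geq0\text{ and bounded Borel }g.
\end{equation}
Let $\xi=\prod_{j=0}^ng_j(Z_{u_j})$, where $0=u_0<\dots<u_n$ and the $g_j$ are bounded. By the Markov property,
$$
\EE[\xi|\cF_{u_k}]=\tilde g_k(Z_{u_k})\prod_{j<k}g_j(Z_{u_j})
$$
for some bounded Borel $\tilde g_k$. Thus~\eqref{eq:marginal} gives~\eqref{eq:N} whenever $u_{k-1}\leq s<t\leq u_k$. For $s\geq u_n$, \eqref{eq:N} is automatic. By additivity $\xi\in\cN(V)$. Such products are total in $L^2(\sigma(Z))$, so $Z$ is Brownian-free by Lemma~\ref{lem:free}. By the monotone class theorem, it suffices to check~\eqref{eq:marginal} for bounded continuous $g$, or for $g\in C_0(\bbE)$ in the Feller case.

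If every $L_T$ is Brownian-free, then $(L_{u+h}(g)-L_u(g))/h\in\cN(V)$. For continuous $g$, letting $h\downarrow0$ gives~\eqref{eq:marginal}. The converse is trivial, so the first assertion is proved.

Now let $Z$ be Feller with generator $\cL$. For $f$ in the domain of $\cL$, the process
$$
N^f_u:=f(Z_u)-f(Z_0)-\int_0^u\cL f(Z_s)\,\dd s
$$
is a martingale, bounded on compact intervals. If $Z$ is Brownian-free, Lemma~\ref{lem:component}(a) and (c) show that $f(Z)$ has no Brownian component. The same holds for the coordinates of $Z$ when they are semimartingales.

Conversely, suppose that $f(Z)$ has no Brownian component for $f\in\cD$, and let $V\in\cV$. By Lemma~\ref{lem:component}(c) and~\eqref{eq:bracket}, $N_u^f\in\cN(V)$ for $f\in\cD$. Since $\cD$ is a core, this extends to the whole domain. Given $g\in C_0(\bbE)$ and $q>0$, take $f=(q-\cL)^{-1}g$. Then
$$
\int_0^\infty\te^{-qu}g(Z_u)\,\dd u=f(Z_0)+\int_0^\infty q\te^{-qu}N_u^f\,\dd u\in\cN(V).
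$$
For $s<t$ and $F\in\cF_s$, the bounded right-continuous function $u\mapsto\EE[g(Z_u)I_F(V_t-V_s)]$ thus has zero Laplace transform. It therefore vanishes, which is~\eqref{eq:marginal}.

Finally, if $Z$ is a semimartingale and $f\in C^2(\bbR^d)$, It\^o's formula gives $\dd[f(Z)]^c\ll\sum_i\dd[Z^i]^c$. So the condition on the coordinates implies the condition on $\cD$.\qed

\subsection{Brownian motions independent of the volatility}

\begin{corollary}\label{cor:restricted}
Let $Z$ be an $(\cF_t)$-Markov process independent of $B$. Then the four inequalities hold for every $V\in\cV$ that is independent of $Z$.
\end{corollary}

\begin{proof}
For $\xi\in L^2(\sigma(Z))$, the Markov property makes $m^\xi$ measurable with respect to the completion of $\sigma(Z)$. By Lemma~\ref{lem:component}(a) and~\eqref{eq:bracket}, $\sigma(Z)$ preserves $B$ and $V$. Apply parts (a) of Theorems~\ref{thm:tracking} and~\ref{thm:coupling}.
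\end{proof}

Applied in the larger of the two filtrations of~\cite[Sec.~1.2, Remark~(v)]{JM}, this is the statement predicted there.

\section{A single pair}\label{sec:pair}

We work under the hypotheses of Theorem~\ref{thm:pair}. If $A_T^*$ is Brownian-free, then \TT{*} and \CC{*} hold by Theorems~\ref{thm:tracking}(a) and~\ref{thm:coupling}(a). We prove the two converses together.

In this section $M:=R(V^*)-r$ and $A:=A^*=[M]$. Thus $M=\int\Sigma\,\dd B$ for an $(\cH_t)$-progressive process $\Sigma$. For $t\leq T$ define
$$
\xi_t:=M_T\quad\text{if \TT{*} is assumed},\qquad\qquad
\xi_t:=\max_{t\leq s\leq T}M_s\quad\text{if \CC{*} is assumed}.
$$
Let $\cM$ be the set of continuous martingales $N$ with $N_0=0$, $[N,B]=0$ and $\dd[N]_t=q_t\,\dd t$ for a predictable $q$ with values in $[0,1]$.

\subsection{A first-order condition}

\begin{lemma}\label{lem:first}
For $N\in\cM$ and $s<t\leq T$ we have $\EE[N_t-N_s|\cF_s\vee\sigma(\xi_0)]=0$.
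\end{lemma}

\begin{proof}
For progressive $k$ with $|k|\leq1$, and $|\theta|\leq1$, define
$$
V^\theta:=\int(1-\theta^2k^2q)^{1/2}\,\dd V^*-\theta\int k\,\dd N\in\cV,\qquad D:=\int k\,\sigma_2(Z)\,\dd N.
$$
Let $\Delta^\theta:=R(V^\theta)-R(V^*)$, and write $\|\cdot\|$ for the supremum norm on $[0,T]$. Since $1-\sqrt{1-u}\leq u$ on $[0,1]$, Doob's inequality gives
\begin{equation}\label{eq:expansion}
\EE\|\Delta^\theta-\theta D\|^2=O(\theta^4),\qquad\EE\|\Delta^\theta\|^2=O(\theta^2).
\end{equation}
For $b\in\bbR$ and $\delta>0$, choose a smooth convex $f$ with $f=0$ on $(-\infty,b+\delta]$ and $f'=1$ on $[b+2\delta,\infty)$. By~\eqref{eq:expansion} and Taylor's formula,
\begin{equation}\label{eq:taylor}
\EE[f(\xi_0+\Delta_T^\theta)]=\EE[f(\xi_0)]+\theta\,\EE[f'(\xi_0)D_T]+O(\theta^2).
\end{equation}
Under \TT{*} the left side has an extremum at $\theta=0$. So $\EE[f'(\xi_0)D_T]=0$, and $\delta\downarrow0$ gives
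\begin{equation}\label{eq:level}
\EE[I_{\{\xi_0>b\}}D_T]=0.
\end{equation}

Under \CC{*} we have $\xi_0\geq0$, so~\eqref{eq:level} is trivial for $b<0$. Let $b\geq0$, and put $\rho:=T\wedge\inf\{t:M_t>b\}$. Integrating \CC{*} with $r=-a$ against $f'(a)\,\dd a$ shows that $\EE[f(\max_{[0,T]}(M+\Delta^\theta))]$ has an extremum at $\theta=0$. Suppose first that $k$ vanishes after $\rho$. Then $\Delta^\theta$ is constant after $\rho$, while $M\leq b$ up to $\rho$. Hence
$$
f\Big(\max_{[0,T]}(M+\Delta^\theta)\Big)=f(\xi_0+\Delta_T^\theta)\qquad\text{on }\{\|\Delta^\theta\|\leq\delta\}.
$$
Off this event the two sides differ by at most $2\|\Delta^\theta\|\leq2\|\Delta^\theta\|^2/\delta$. Their expectations thus differ by $O(\theta^2)$, and~\eqref{eq:level} follows from~\eqref{eq:taylor} as before. It extends to every $k$, because $\{\xi_0>b\}=\{\rho<T\}\in\cF_\rho$ and $\EE[D_T-D_\rho|\cF_\rho]=0$.

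In both cases $\EE[D_T|\xi_0]=0$ for all bounded progressive $k$. For $F\in\cF_s$, take $k=I_FI_{(s,t]}I_{\{|\sigma_2(Z)|\geq\epsilon\}}/\sigma_2(Z)$. As $\epsilon\downarrow0$, $D_T\to I_F(N_t-N_s)$ in $L^2$, which proves the lemma.
\end{proof}

\subsection{Restarting at a later time}
Let $\cK_s:=\cH_\infty\vee\sigma(B'_u-B'_s:u\geq s)$. For $\zeta\in L^2(\cH_\infty)$, the martingale $m^\zeta$ is $(\cH_t)$-adapted by (H), and hence independent of $B'$. By Lemma~\ref{lem:component}(a), $\cH_\infty$ preserves $B'$. So the increments of $B'$ after $s$ are independent of $\cF_s\vee\cH_\infty$. Conditioning first on this $\sigma$-field and then on $\cF_s$, we see that
\begin{equation}\label{eq:measurable}
\EE[\zeta|\cF_s]\text{ is $\cH_s$-measurable for every }\zeta\in L^1(\cK_s).
\end{equation}
By (H), the increments of $M$ after $s$ are $\cK_s$-measurable, and hence so is $\xi_s-M_s$. Let $\cM_0$ consist of those $N\in\cM$ whose increments after $s$ are $\cK_s$-measurable for every $s$. Since $[U,B']=0$, we have $\dd[B,B']_t=\kappa_t\,\dd t$ and $\dd[U]_t=(1-\kappa_t^2)\,\dd t$. It follows that
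\begin{equation}\label{eq:special}
B'-\int\kappa\,\dd B\in\cM_0.
\end{equation}

\begin{lemma}\label{lem:restart}
For $N\in\cM_0$, $s<t\leq T$ and bounded Borel $f$,
$$
\EE[f(\xi_s-M_s)(N_t-N_s)|\cF_s]=0.
$$
\end{lemma}

\begin{proof}
Under \TT{*} we have $\xi_s=\xi_0$, and the claim follows from Lemma~\ref{lem:first}.

Under \CC{*} we have $\xi_s-M_s\geq0$. After subtracting $f(0)$ and using dominated convergence, we may assume that $f=0$ on $[0,\delta]$ for some $\delta>0$. On the event $\Lambda:=\{\max_{u\leq s}|M_u|<\delta/2\}\in\cF_s$ we have $f(\xi_s-M_s)=f(\xi_0-M_s)$. By Lemma~\ref{lem:first}, the conditional expectation vanishes a.s.\ on $\Lambda$. By~\eqref{eq:measurable} it is $\cH_s$-measurable. It therefore suffices to show that $\PP[\Lambda|\cH_\infty]>0$ a.s.

By DDS in the filtration enlarged by $\cH_\infty$, we can write $M=\int\Sigma\,\dd U+\beta_v$, where $v=\int\Sigma^2\kappa^2\,\dd t$ and the Brownian motion $\beta$ is independent of $\cH_\infty$. Since $\kappa>0$, the bracket of $\int\Sigma\,\dd U$ is constant on every interval on which $v$ is constant, and hence so is $\int\Sigma\,\dd U$. On $[0,s]$ this process thus equals $w\circ v$, for an $\cH_\infty$-measurable continuous function $w$ on $[0,v_s]$ with $w(0)=0$. Wiener measure has full support, so given $\cH_\infty$ the event $\Lambda=\{\max_{[0,v_s]}|w+\beta|<\delta/2\}$ has positive probability.
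\end{proof}

\subsection{Proof of Theorem~\ref{thm:pair}}
The process $\ell_t:=\xi_0-\xi_t$ is continuous and non-decreasing, though not adapted, and $\ell_T\in L^2$. Under \TT{*} it is zero. Under \CC{*} the measure $\dd\ell$ is carried by $\{t:\xi_t=M_t\}$, since $\xi$ is locally constant elsewhere. Fix $\lambda\in\bbR$. In both cases,
\begin{equation}\label{eq:chain}
\te^{i\lambda\xi_t}-\te^{i\lambda\xi_s}=-i\lambda\int_s^t\te^{i\lambda M}\,\dd\ell,\qquad\xi_T=M_T.
\end{equation}
Let $\ell^p$ be the dual predictable projection of $\ell$. It is continuous and non-decreasing, and $\ell^p_T\in L^2$ (see~\cite[Ch.~VI]{DM}). Define
$$
m_t:=\EE\Big[\te^{i\lambda M_T}+i\lambda\int_0^T\te^{i\lambda M}\,\dd\ell^p\,\Big|\,\cF_t\Big],\qquad
\psi_t:=m_t-i\lambda\int_0^t\te^{i\lambda M}\,\dd\ell^p.
$$
By~\eqref{eq:chain}, $\psi_t=\EE[\te^{i\lambda\xi_t}|\cF_t]$.

Let $N\in\cM_0$ and $s<t\leq T$. Lemma~\ref{lem:restart} gives $\EE[\te^{i\lambda\xi_s}(N_t-N_s)|\cF_s]=0$. Using~\eqref{eq:chain} again, we obtain
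\begin{align*}
\EE\big[[m,N]_t-[m,N]_s\,\big|\,\cF_s\big]&=\EE[m_t(N_t-N_s)|\cF_s]\\
&=i\lambda\,\EE\Big[(N_t-N_s)\int_s^t\te^{i\lambda M}\,\dd(\ell^p-\ell)\,\Big|\,\cF_s\Big].
\end{align*}
Apply this on each interval of a partition $(s_j)$ of $[s,t]$ and sum. The $L^1$-norm of the left side is then at most
$$
|\lambda|\,\EE\Big[(\ell_T+\ell_T^p)\max_j|N_{s_{j+1}}-N_{s_j}|\Big],
$$
which tends to zero with the mesh by dominated convergence. So $[m,N]$ is a continuous martingale of finite variation, and $[m,N]=0$.

Now consider the semimartingale
$$
\chi_t:=\te^{-i\lambda M_t}\psi_t=\EE[\te^{i\lambda(\xi_t-M_t)}|\cF_t].
$$
Since $[m,N]=[M,N]=0$, we have $[\chi,N]=0$ for all $N\in\cM_0$. By~\eqref{eq:measurable}, $\chi$ is $(\cH_t)$-adapted, so $[\chi,B']=0$ by Lemma~\ref{lem:component}(a). Then~\eqref{eq:special} gives $\int\kappa\,\dd[\chi,B]=0$. As $\kappa>0$, we get $[\chi,B]=0$, and hence $[\chi,M]=0$. The product rule for $\psi=\te^{i\lambda M}\chi$ now reads
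$$
\dd\chi-\tfrac12\lambda^2\chi\,\dd A=\te^{-i\lambda M}\,\dd m-i\lambda\chi_-\,\dd M-i\lambda\,\dd\ell^p.
$$
The last term is purely imaginary. Therefore $J:=\te^{-\lambda^2A/2}\operatorname{Re}\chi$ is a bounded martingale on $[0,T]$. Since $\chi_T=1$,
$$
J_t=\EE[\te^{-\lambda^2A_T/2}|\cF_t],
$$
and we extend $J$ beyond $T$ by this formula. It satisfies $[J,B]=0$ and $[J,N]=0$ for all $N\in\cM_0$.

The martingale $J$ is $(\cH_t)$-adapted. Its continuous and purely discontinuous parts in $(\cH_t)$ are $(\cF_t)$-martingales by (H). Quadratic variation does not depend on the filtration, so they are also its two parts in $(\cF_t)$. Hence the martingale $\hat J$ of Lemma~\ref{lem:component}(b) is $(\cH_t)$-adapted. Since $[\hat J,B]=0$, it belongs to $\cM_0$. Thus $[J,\hat J]=0$, which means that $J$ has no Brownian component.

By Lemma~\ref{lem:component}(c) and~\eqref{eq:bracket}, $\te^{-\lambda^2A_T/2}\in\cN(V)$ for every $V\in\cV$ and every $\lambda$. These variables are total in $L^2(\sigma(A_T))$, so $A_T$ is Brownian-free.

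Finally, let $(\cH_t)$ be generated by a Brownian motion $(W^1,\dots,W^d)$. Each $W^j$ is in $\cV$ by (H). By It\^o's representation theorem, an element of $L^2(\cH_\infty)$ lying in every $\cN(W^j)$ is constant. So $A_T$ is Brownian-free if and only if it is constant.\qed

\section{Counterexamples}\label{sec:counter}

\subsection{The occupation measure cannot be replaced by the path}
Without the Markov property, optimality at all horizons does not even force $Z$ to be independent of $B$. Let $\zeta$ be a fair random sign independent of $B$, and put $\zeta':=\zeta\sgn B_1$. Let $(\cF_t)$ be generated by $B$ and $(\zeta I_{\{t\geq1\}})_{t\geq0}$. Let $Z$ take the values $\zeta,-\zeta,\zeta',-\zeta'$ on $[1,2),[2,3),[3,4),[4,5)$ respectively, and the value $0$ at other times.

The martingales $m^\zeta_t=\zeta I_{\{t\geq1\}}$ and $m_t^{\zeta'}=\zeta'I_{\{t\geq1\}}$ have finite variation. By~\eqref{eq:bracket}, each of $\zeta$ and $\zeta'$ is Brownian-free. Now $L_T$ is a function of $\zeta$ for $T\leq3$ and of $\zeta'$ for $T\geq3$. So the four statements hold for all pairs and all $T$. Yet $Z_1Z_3=\sgn B_1$.

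\subsection{Optimality does not require jumps}
Let $Z$ be a regular $(\cF_t)$-diffusion on $\bbR$ in natural scale. Take its speed measure to be periodic, concentrated on $\mathbb Q$, and positive at every rational. Then $Z$ is a non-constant continuous Feller local martingale. It spends Lebesgue-almost all of its time in $\mathbb Q$, whereas $\int I_{\mathbb Q}(Z)\,\dd[Z]=0$ by the occupation times formula. Functions $f$ in the domain of the generator are differences of convex functions, so $\dd[f(Z)]\ll\dd[Z]$ by the It\^o--Tanaka formula. By Theorem~\ref{thm:markov}, the four statements hold for all pairs and all $T$. Thus singularity of $\dd[f(Z)]^c$ in that theorem cannot be replaced by its vanishing.

\subsection{Perfect correlation}\label{subsec:perfect}
Let $Z_t=\exp(B_t-t/2)$, $\sigma_1(z)=2z$ and $\sigma_2(z)=z$. Up to sign, this is the example of~\cite[Sec.~1.2.1]{JM} with the two volatility functions interchanged. Here $V^I=B$, and $A_T^I=\int_0^TZ_t^2\,\dd t$ is a non-constant functional of $B$. We show that \TT{I} holds nevertheless.

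For $V\in\cV$ write $\dd[B,V]_t=C_t\,\dd t$ with $|C|\leq1$. Then $R(V)=D+Z$, where $D:=r-1+\int Z\,\dd(B-V)$, and
$$
\tfrac12\,\dd[D]_t=\dd[D,Z]_t=Z_t^2(1-C_t)\,\dd t.
$$
Let $\phi$ be smooth and convex with $\phi''$ compactly supported. Put $w(t,a,z):=\EE[\phi(a+zZ_{T-t})]$. Then $w_t+\frac12z^2w_{zz}=0$, the derivatives $w_a,w_z$ are bounded, and $w_{aa},w_{az}\geq0$. By It\^o's formula, $w(t,D_t,Z_t)$ is a martingale plus the integral of $Z^2(1-C)(w_{aa}+w_{az})\geq0$. Hence
$$
\EE[\phi(R_T(V))]\geq w(0,r-1,1)=\EE[\phi(R_T(B))].
$$
By uniform approximation this holds for $\phi=|\cdot-c|$, $c\in\bbR$. Since the two means are equal, it then holds for all convex $\phi$.

\appendix
\section{Proof of Lemma~\ref{lem:component}}

(a) Along partitions $(s_j)$ of $[0,t]$ with mesh tending to zero, the sums
$$
\sum_j(J_{s_{j+1}}-J_{s_j})(V_{s_{j+1}}-V_{s_j})
$$
converge in probability to $[J,V]_t$. Given $J$, such a sum is centred Gaussian. Its variance is at most the mesh times $\sum_j(J_{s_{j+1}}-J_{s_j})^2$, and so tends to zero in probability.

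(b) The process $a$ is predictable. We apply the theorems of Lebesgue and de la Vall\'ee Poussin to each path. The derivative of $[J]^c$ is a density of the absolutely continuous part of $\dd[J]^c$, and it is infinite almost everywhere for the singular part. Hence $I_{\{a_t>0\}}\dd[J]^c_t=a_t\,\dd t$. Both bracket formulae follow.

(c) By the Kunita--Watanabe inequality, $\dd[J,V]$ is pathwise absolutely continuous with respect to both $\dd[J]^c$ and $\dd t$. It vanishes if these measures are mutually singular. Conversely, $V:=\hat J+\int I_{\{a=0\}}\dd B$ belongs to $\cV$ by L\'evy's theorem, and $I_{\{a_t>0\}}\dd[J,V]_t=\sqrt{a_t}\,\dd t$. So $[J,V]=0$ forces $a=0$ almost everywhere.\qed

\end{document}
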